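\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A cycle-valued Mirzakhani recursion]{A cycle-valued Mirzakhani recursion on moduli spaces of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Mirzakhani's recursion is the zero-dimensional case of a family of explicit relations in the Chow ring of $\Mbar_{g,n}$. As a consequence, the integral of an arbitrary cohomology class against a monomial of degree at least $g$ in $\psi$ and $\kappa_1$ classes is given by an explicit sum over boundary strata. The bound on the degree is optimal.
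\end{abstract}

\maketitle

\section{Introduction}

Mirzakhani's recursion \cite{Mir} computes an integral of $\psi$ and $\kappa_1$ classes over $\Mbar_{g,n}$ from the strata on which a pair of pants has been pinched off. Safnuk \cite{Saf} derived it by equivariant localization, and proposed that every integral over $\Mbar_{g,n}$ can be moved to the boundary in this way. His explicit formula \cite[Proposition 4.3]{Saf} covers only $\psi$ and $\kappa_1$ classes. The recursion has since been extended to all $\kappa$ classes \cite{Eyn,LX} and to semisimple cohomological field theories \cite{DOSS,Tel}, and a proof of the Virasoro conjecture for all smooth projective varieties has been announced \cite{Vir}. Each of these results is an identity between numbers, for integrands from a special family.

We lift the recursion to the Chow ring, so that any class may be inserted. For each $j$ with $1\le j<2g-2+n$, Theorem~\ref{thm:main} gives an explicit sum over stable graphs which vanishes in all dimensions less than $j$. Its leading term generates the $\psi$ and $\kappa$ classes. The other terms lie on strata where a subsurface of Euler characteristic at least $-j$ has been pinched off, and their kernels are mixed volumes of polytopes. The case $j=1$ is exactly the recursion of Mirzakhani and Safnuk, together with its extension to higher $\kappa$ classes. The cases $j>1$ give a closed formula for
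\[
\int_{\Mbar_{g,n}}\alpha\,\kappa_1^{k_0}\psi_1^{k_1}\cdots\psi_n^{k_n},\qquad d=k_0+\dots+k_n>g,
\]
in terms of the restrictions of $\alpha$ to those strata. The class $\alpha$ need not be tautological or algebraic. A somewhat less direct formula handles $d=g$, and for $d<g$ no such formula exists.

That monomials of degree at least $g$ are supported on the boundary is known \cite{Ion,GV,FP}. Boundary expressions can be found by the inductive procedures of \cite{CGJZ,CJWZ,KLLS}; see \cite{JW} for some of their coefficients and \cite{LP} for a closed formula in degrees at least $2g$. What we add is a closed family of relations which contains Mirzakhani's recursion and retains its form.

The proof uses neither McShane's identity nor equivariant cohomology. Its main input is the vanishing of Pixton's class above degree $g$ \cite{CJ}. The device of multiplying this class by $\psi$ classes and forgetting points comes from \cite{CGJZ,CJWZ}, and the range of dimensions was suggested by the localization argument of \cite{GV}. Sauvaget \cite{Sau} deduced the numerical recursion from the geometry of $k$-differentials, and announced that his method would also yield tautological relations. His limit of many small cone points and his sums over star graphs have counterparts in Lemmas~\ref{lem:average} and~\ref{lem:order}. A different route from double ramification cycles to the Witten--Kontsevich theorem is given in \cite{AHS}.

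In Section~\ref{sect:cuts} we rewrite the leading part of Pixton's class as an integral over edge lengths. Section~\ref{sect:integrate} states and proves the main theorem. In Section~\ref{sect:ends} we recover Mirzakhani's recursion and treat the degrees $d\le g$.

\section{Graph sums with cut conditions}
\label{sect:cuts}

Throughout, $n\ge1$ and $\chi=2g-2+n>0$. Chow groups have real coefficients. Degree means codimension, and limits are taken in the finite-dimensional tautological ring. For $L\in\R^n$ put $|L|=\sum L_i$ and $\omega(L)=\frac12\sum L_i^2\psi_i$.

Let $\Gamma$ be a stable graph of type $(g,n)$, with vertex set $V$, edge set $E$ and gluing map $\xi_\Gamma:\Mbar_\Gamma\to\Mbar_{g,n}$. Put $\chi_v=2g_v-2+n_v$, and let $\Psi_e$ be the sum of the two $\psi$ classes on an edge $e$. Let $L_\Gamma\in\R^V$ record the sum of the $L_i$ over the legs at each vertex. For a class $c$ on $\Mbar_\Gamma$ we write
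\[
[c]_\Gamma=\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\bigl(e^{\omega(L)}c\bigr).
\]

For $S\subset V$, let $\partial S$ be the set of edges with exactly one end in $S$. Given $\sigma\in\R^V$ and edge lengths $x\in(0,\infty]^E$, we denote sums of coordinates by $\sigma(S)$ and $x(\partial S)$, and put $|\sigma|=\sigma(V)$. We call $\sigma$ \emph{admissible} for $x$ if
\[
\sigma(S)\le x(\partial S)\quad\text{for all }S\subset V,
\]
and write $\one_\Gamma(\sigma;x)$ for the indicator of this condition. Orient the edges, and let $\eta_e\in\Z^V$ be the tail of $e$ minus its head. If $|\sigma|=0$, the max-flow min-cut theorem says that $\sigma$ is admissible exactly when $\sigma=\sum w_e\eta_e$ for some real $w_e$ with $|w_e|\le x_e$.

A bounded measurable function $f(x)$ is \emph{tame} if there is a constant $C$ such that $f$ is unchanged when any coordinate $x_e>C$ is replaced by $\infty$. For example, $\one_\Gamma(\sigma;\cdot)$ is tame with $C=\sum|\sigma_v|$. Let $x^F$ be obtained from $x$ by replacing the coordinates in $F\subset E$ by $\infty$. For tame $f$ set
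\[
\hat f(x)=\sum_{F\subset E}(-1)^{|F|}f(x^F),\qquad
\langle f\rangle=\int_{(0,\infty)^E}\hat f(x)\prod_{e\in E}e^{x_e^2\Psi_e/2}\,x_e\,dx_e .
\]
The function $\hat f$ has bounded support, so $\langle f\rangle$ is a well-defined power series in the $\Psi_e$. Statements about its dependence on parameters are meant coefficient by coefficient. This construction is modelled on Aluffi's integrals over Newton regions \cite{Alu}. Cut conditions on edge capacities also occur in a graph formula for cone surfaces in \cite{Cone}.

\begin{theorem}
\label{thm:theta}
The series $\langle\one_\Gamma(\sigma;\cdot)\rangle$ is polynomial in $\sigma$ on the hyperplane $|\sigma|=0$. If $|L|=0$, the class
\[
\Theta(L)=\sum_\Gamma\bigl[\langle\one_\Gamma(L_\Gamma;\cdot)\rangle\bigr]_\Gamma
\]
vanishes in all degrees greater than $g$.
\end{theorem}

We prove this by comparing two functions of $\sigma$ on the hyperplane $|\sigma|=0$. Both are attached to a connected graph with an even polynomial $\phi_e(w)$ on each edge, and both are multilinear in the $\phi_e$.

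For $\phi_e=w^{2k_e}$ and integral $\sigma$, consider
\[
r^{-h^1(\Gamma)}\sum_w\prod_e\bigl(w_e(w_e-r)\bigr)^{k_e},
\]
where $w\in\{0,\dots,r-1\}^E$ satisfies $\sum w_e\eta_e\equiv\sigma\pmod r$. This is a polynomial in $r$ for large $r$ \cite[Appendix]{JPPZ}. Let $P_\Gamma(\sigma)$ be its constant term.

For a tame function of one variable put
\[
\mu_\phi(f)=\phi(0)f(\infty)-\int_0^\infty\bigl(f(x)-f(\infty)\bigr)\phi'(x)\,dx .
\]
This functional sends the indicator of $x\ge c$ to $\phi(c)$, for $c\geq0$. Let $G_\Gamma(\sigma)$ be the result of applying $\mu_{\phi_e}$ to $\one_\Gamma(\sigma;x)$ in each variable $x_e$. It is continuous in $\sigma$, because $\partial S$ is nonempty for $S\ne\emptyset,V$. For $\phi_e=w^{2k_e}$ it is positively homogeneous of degree $2|k|=2\sum k_e$.

Write $D^2$ for the central second difference, $D_e^2$ for the same difference in the direction $\eta_e$, and $\partial_e$ for the derivative in that direction. If $e$ is a bridge, we set $P_{\Gamma\setminus e}=G_{\Gamma\setminus e}=0$.

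\begin{lemma}
\label{lem:second}
Suppose that $e$ is not a loop and that $\phi_e=w^{2k}$ with $k\ge1$. Then
\begin{align*}
D_e^2P_\Gamma&=P_\Gamma|_{\phi_e\to D^2\phi_e}-2k\,P_{\Gamma\setminus e},\\
\partial_e^2G_\Gamma&=G_\Gamma|_{\phi_e\to\phi_e''}-\phi_e''(0)\,G_{\Gamma\setminus e},
\end{align*}
the second identity holding in the sense of distributions.
\end{lemma}

\begin{proof}
Let $p(w)=(w(w-r))^k$. The operator $D_e^2$ replaces the factor of $e$ by the second difference of the $r$-periodic extension of $p$. This agrees with $D^2p$ except at $w=0$, where there is an additional term
\[
p(r-1)-p(-1)=-2kr+O(r^3).
\]
Since $D^2p$ is invariant under $w\mapsto r-w$, it is a polynomial in $w(w-r)$ and $r$. It equals $D^2\phi_e$ at $r=0$, and multiples of $r$ do not affect the constant term. The weightings with $w_e=0$ are those of $\Gamma\setminus e$. If $e$ is not a bridge, the factor $r$ in the additional term accounts for the drop in $h^1$. If $e$ is a bridge, $h^1$ does not drop and the constant term is zero. This proves the first identity.

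For the second, fix the lengths of the other edges. The numbers $w$ for which $\sigma-w\eta_e$ is admissible on $\Gamma\setminus e$ form a closed interval $Z$, and $\sigma$ is admissible on $\Gamma$ exactly when $Z$ meets $[-x_e,x_e]$. Applying $\mu_{\phi_e}$ therefore gives $\phi_e(\dist(0,Z))$, or $0$ if $Z$ is empty. Moving $\sigma$ along $\eta_e$ translates $Z$. As $\phi_e'(0)=0$, the function $w\mapsto\phi_e(\dist(w,Z))$ is $C^1$, with second derivative
\[
\phi_e''(\dist(w,Z))-\phi_e''(0)\,\one_{w\in Z}
\]
almost everywhere. Now apply the functionals of the other edges. If $e$ is a bridge, the last term is supported on a hyperplane and can be dropped.
\end{proof}

\begin{lemma}
\label{lem:leading}
For $\phi_e=w^{2k_e}$, the function $P_\Gamma$ is a polynomial of degree at most $2|k|$, and its homogeneous part of degree $2|k|$ is $G_\Gamma$.
\end{lemma}

The polynomiality is known from work of Pixton and Zagier; see also \cite{Spe}.

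\begin{proof}
We use induction on $|E|+|k|$. If $E$ is empty, both functions equal $1$. If some $k_e=0$, both are unchanged by contracting $e$. So assume that $E\neq\emptyset$ and all $k_e\ge1$.

The vectors $\eta_e$ of a spanning tree are a basis of the lattice $|\sigma|=0$, and we use the corresponding coordinates. Their number is $|V|-1$, which is less than $2|k|$. By Lemma~\ref{lem:second} and induction, each $D_e^2P_\Gamma$ is a polynomial of degree at most $2|k|-2$. Hence $P_\Gamma$ is a polynomial. A leading homogeneous part of degree greater than $2|k|$ would be affine in each coordinate, and so of degree at most $|V|-1$, which is impossible.

Let $\bar P$ be the part of $P_\Gamma$ of degree $2|k|$. The term $2k_eP_{\Gamma\setminus e}$ contributes in degree $2|k|-2$ only if $k_e=1$. So Lemma~\ref{lem:second} and induction give $\partial_e^2\bar P=\partial_e^2G_\Gamma$. Thus $\bar P-G_\Gamma$ is affine in each coordinate and homogeneous of degree $2|k|>|V|-1$. It is therefore zero.
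\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Take $\phi_e=(1-e^{w^2\Psi_e/2})/\Psi_e$. Then $\phi_e(0)=0$ and $-\phi_e'(x)=xe^{x^2\Psi_e/2}$, so $G_\Gamma(\sigma)=\langle\one_\Gamma(\sigma;\cdot)\rangle$. This is polynomial by Lemma~\ref{lem:leading}.

With the same choice, $\sum_\Gamma[P_\Gamma(L_\Gamma)]_\Gamma$ is Pixton's class. Clader and Janda \cite[Theorem 1.2]{CJ} proved that it vanishes in every degree $d>g$, for all $L\in\Z^n$ with $|L|=0$. By Lemma~\ref{lem:leading}, its component of degree $d$ is a polynomial in $L$ whose homogeneous part of degree $2d$ is the corresponding component of $\Theta(L)$.
\end{proof}

\section{Integration of arbitrary classes}
\label{sect:integrate}

We first define the kernels. For $\sigma\in\R^V$ and $t\ge0$ let
\begin{equation}
\label{eq:Phi}
\Phi_\Gamma(\sigma,t;x)=\int_{\substack{b\in\R_{\ge0}^V\\ |b|=|\sigma|+t}}\one_\Gamma(\sigma-b;x)\prod_v\frac{b_v^{\chi_v-1}}{(\chi_v-1)!}\,db ,
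\end{equation}
where $db$ is the product of all but one of the $db_v$. Split each $b_v$ into $\chi_v$ nonnegative coordinates, one for each pair of pants at $v$. Then $\Phi_\Gamma$ becomes the volume of a polytope $Q_t$ in a hyperplane of $\R^\chi$.

Suppose that $\sigma\ge0$. Apply the max-flow min-cut theorem with supplies $\sigma_v$ and sinks of capacity $b_v$. It shows that every point of $Q_t$ dominates a point of $Q_0$. Hence $Q_t=Q_0+t\Delta$, where $\Delta$ is the standard simplex. By Minkowski's theorem on mixed volumes we may write
\begin{equation}
\label{eq:K}
\Phi_\Gamma(\sigma,t;x)=\sum_{j=0}^{\chi-1}K^j_\Gamma(\sigma;x)\,\frac{t^{\chi-1-j}}{(\chi-1-j)!}.
\end{equation}
The $K^j_\Gamma$ are tame in $x$, and we put $I^j_\Gamma(\sigma)=\langle K^j_\Gamma(\sigma;\cdot)\rangle$. For the graph without edges, $I^j_\Gamma=\sigma^j/j!$. By Lemma~\ref{lem:split} below, $I^j_\Gamma$ is polynomial on $\sigma\ge0$. We use the same symbol for that polynomial.

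The $\kappa$ classes enter through an odd series $y(z)=z+\sum_{k\ge1}y_kz^{2k+1}$. Define even series $s_i(z)$ and operators $\T_v$ by
\begin{equation}
\label{eq:T}
\exp\Bigl(-\sum_{i\ge0}s_i(z)\psi^i\Bigr)=\frac1z\,e^{\psi\partial_z^2/2}\,y(z),\qquad
\T_v=\exp\Bigl(\sum_{i\ge0}s_i(\partial_v)\,\kappa_i(v)\Bigr).
\end{equation}
Here $\partial_v=\partial/\partial\sigma_v$ and $\kappa_0(v)=\chi_v$. We have $s_0(0)=0$, while the numbers $s_i(0)$ with $i\ge1$ take arbitrary values as $y$ varies. The choice $y=z$ gives $\T_v=1$.

\begin{theorem}
\label{thm:main}
Let $1\le j<\chi$. For every $y$ and $L$, the class
\[
R^j=\sum_\Gamma\Bigl[\Bigl(\prod_v\T_v\Bigr)I^j_\Gamma(\sigma)\Big|_{\sigma=L_\Gamma}\Bigr]_\Gamma
\]
vanishes in the Chow group $\mathrm{CH}_q(\Mbar_{g,n})$ for all $q<j$. A graph contributes only if it has no loops and has a set $U$ of vertices which meets every edge and satisfies $\sum_{v\in U}\chi_v\le j$.
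\end{theorem}

For the Weil--Petersson class, take $y(z)=\sin(\sqrt{2s}\,z)/\sqrt{2s}$. Then $e^{\psi\partial_z^2/2}y=e^{-s\psi}y$, so $\T_v=\tau(\partial_v)^{\chi_v}e^{s\kappa_1(v)}$, where
\begin{equation}
\label{eq:tau}
\tau(z)=\frac{\sqrt{2s}\,z}{\sin(\sqrt{2s}\,z)}=\sum_{l\ge0}\beta_ls^lz^{2l},\qquad
\beta_l=(-1)^{l-1}2^l(2^{2l}-2)\frac{B_{2l}}{(2l)!}.
\end{equation}
Put $\omega_s=s\kappa_1+\omega(L)$. Pairing $R^j$ with a cohomology class gives the following formula.

\begin{corollary}
\label{cor:integral}
Let $\alpha\in H^{2q}(\Mbar_{g,n})$ be any class, and let $q<j<\chi$. Then
\[
\Bigl(\tau(\partial_\sigma)^\chi\frac{\sigma^j}{j!}\Bigr)\Big|_{\sigma=|L|}\int_{\Mbar_{g,n}}\alpha\,e^{\omega_s}
=-\sum_{\Gamma:\,E\ne\emptyset}\frac1{|\Aut\Gamma|}\int_{\Mbar_\Gamma}\xi_\Gamma^*\bigl(\alpha\,e^{\omega_s}\bigr)\prod_v\tau(\partial_v)^{\chi_v}I^j_\Gamma\Big|_{\sigma=L_\Gamma}.
\]
\end{corollary}

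The first factor is a nonzero polynomial in $|L|$. So the formula determines the integral of $\alpha$ against every monomial in $\kappa_1$ and the $\psi_i$ of degree $d=3g-3+n-q$. The choice $j=q+1$ is available exactly when $d>g$. If $\alpha$ is a component of a cohomological field theory, such as a Gromov--Witten or $r$-spin class, the splitting axiom expresses the right side through the same theory on smaller moduli spaces. No semisimplicity is needed.

The proof of the theorem occupies five lemmas. We work with
\[
J_\Gamma(\sigma,t)=\langle\Phi_\Gamma(\sigma,t;\cdot)\rangle,\qquad
\W_{g,n}(L,t)=\sum_\Gamma[J_\Gamma(L_\Gamma,t)]_\Gamma ,
\]
which are defined by \eqref{eq:Phi} for all real $\sigma$ and $L$.

\begin{lemma}
\label{lem:forget}
Let $\pi:\Mbar_{g,n+m}\to\Mbar_{g,n}$ forget the last $m$ points. Consider a sum over stable graphs of type $(g,n+m)$, decorated by $\psi$ classes and weighted by inverse automorphism counts. The operation $\pi_*(\psi_{n+1}\cdots\psi_{n+m}\,\cdot\,)$ turns it into a sum over graphs $\Gamma$ of type $(g,n)$, with weight $1/|\Aut\Gamma|$, and over assignments of the new legs to vertices. The $\psi$ classes of the old half-edges are unchanged. If $v$ receives $m_v$ new legs with decorations $\psi_l^{k_l}$, they are replaced by
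\begin{equation}
\label{eq:cycles}
\sum_{\gamma\in\mathfrak S_{m_v}}\ \prod_{c\text{ a cycle of }\gamma}\kappa_{\sum_{l\in c}k_l}(v).
\end{equation}
\end{lemma}

\begin{proof}
A rational component with $m'\geq1$ new points and at most two other special points has fewer than $m'$ moduli. The product of the new $\psi$ classes therefore kills it. This removes all graphs which become unstable when the new legs are forgotten. It also kills the difference between the $\psi$ class of an old half-edge and its pullback, which is supported on rational tails of this kind. What remains is the standard formula \eqref{eq:cycles} for $\pi_*\prod\psi_l^{k_l+1}$; see \cite{AC}.
\end{proof}

\begin{lemma}
\label{lem:average}
If $L\in\R^n$ and $|L|\neq0$, then $\W_{g,n}(L,0)$ vanishes in all degrees greater than $g$.
\end{lemma}

\begin{proof}
The class is zero if $|L|<0$. Otherwise let $\varepsilon=|L|/m$, and apply
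\[
\frac{\varepsilon^{\chi-1}}{m!}\,\pi_*(\psi_{n+1}\cdots\psi_{n+m}\,\cdot\,)
\]
to $\Theta(L,-\varepsilon,\dots,-\varepsilon)$. This operation preserves degrees, so by Theorem~\ref{thm:theta} the result vanishes above degree $g$. By Lemma~\ref{lem:forget}, its term for $\Gamma$ is
\[
\Bigl[\varepsilon^{\chi-1}\sum_{\sum m_v=m}\bigl\langle\one_\Gamma(L_\Gamma-\varepsilon(m_v)_v;\cdot)\bigr\rangle\prod_v\frac1{m_v!}\sum_{\gamma\in\mathfrak S_{m_v}}\prod_c\sum_{i\ge0}\frac{(|c|\varepsilon^2/2)^i}{i!}\kappa_i(v)\Bigr]_\Gamma .
\]
The factor of a cycle $c$ is $\chi_v(1+O(|c|\varepsilon^2))$, and $m\varepsilon^2=O(\varepsilon)$. Hence the factor of $v$ is
\[
\binom{m_v+\chi_v-1}{\chi_v-1}\bigl(1+O(\varepsilon)\bigr),
\]
uniformly in $m_v$. With $b_v=\varepsilon m_v$, the expression in square brackets is a Riemann sum for $J_\Gamma(L_\Gamma,0)$, up to an error $O(\varepsilon)$. Let $m\to\infty$.
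\end{proof}

Next we reduce positive $t$ to $t=0$. Let $v_1$ be a vertex of $\Gamma$, and let $S\ni v_1$ be a connected set of vertices. Let $S_1,\dots,S_p$ be the connected components of its complement. We identify each of these sets with the subgraph that it induces. Given $t_0\geq 0$ and finite lengths on $\partial S$, define $\sigma'\in\R^V$ from $\sigma$ as follows. Add $t_0$ at $v_1$. Then, for each $e\in\partial S$, subtract $x_e$ at its end in $S$ and add $x_e$ at its other end.

\begin{lemma}
\label{lem:split}
For $\sigma\ge0$ and $t>0$,
\begin{equation}
\label{eq:split}
J_\Gamma(\sigma,t)=\sum_S\int J_S(\sigma'|_S,0)\prod_{i=1}^pJ_{S_i}(\sigma'|_{S_i},t_i)\prod_{e\in\partial S}e^{x_e^2\Psi_e/2}x_e\,dx_e\;dt_1\cdots dt_p .
\end{equation}
The integral is over $x\in(0,\infty)^{\partial S}$ and $t_i\ge0$ with $t_0+\dots+t_p=t$. In this range $J_\Gamma$ is polynomial in $(\sigma,t)$, and so each $I^j_\Gamma$ is polynomial on $\sigma\ge0$.
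\end{lemma}

\begin{proof}
Fix $x$. For $b$ as in \eqref{eq:Phi} put
\[
\rho(T)=b(T)+x(\partial T)-\sigma(T),\qquad T\subset V.
\]
This function is submodular, $\rho(V)=t$, and $\sigma-b$ is admissible exactly when $\rho\ge0$. For almost every $b$, a unique set $S$ minimizes $\rho$ among the sets containing $v_1$. If $\rho\ge0$ then $S$ is connected, since otherwise its component through $v_1$ would be another minimizer.

Fix a connected $S\ni v_1$ with $t_0=\rho(S)$ finite. We claim that $\rho\ge0$ and $S$ is a minimizer if and only if $t_0\ge0$ and
\begin{align*}
\rho(T)&\ge t_0\one_{v_1\in T}&&\text{for }T\subset S,\\
\rho(S\cup T)&\ge\rho(S)&&\text{for }T\subset V\setminus S.
\end{align*}
These conditions are clearly necessary. They are sufficient because, for any $T$, submodularity gives
\[
\rho(T)\ge\rho(T\cap S)+\rho(T\cup S)-\rho(S)\ge t_0\one_{v_1\in T}.
\]

The first family of inequalities says that $\sigma'-b$ is admissible on $S$, and we have $b(S)=\sigma'(S)$. The second says that $\sigma'-b$ is admissible on each $S_i$. The numbers $t_i=b(S_i)-\sigma'(S_i)$ are then nonnegative, and $t_0+\dots+t_p=t$. Taking $t_1,\dots,t_p$ as coordinates, we get
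\[
\Phi_\Gamma(\sigma,t;x)=\sum_S\int\Phi_S(\sigma'|_S,0;x)\prod_i\Phi_{S_i}(\sigma'|_{S_i},t_i;x)\,dt_1\cdots dt_p .
\]
The term of $S$ is zero if $x(\partial S)>\sigma(S)+t_0$, and in particular if an edge of $\partial S$ has infinite length. So the alternating sum defining $\hat\Phi_\Gamma$ acts on this term only through the edges outside $\partial S$. This proves \eqref{eq:split}.

By Theorem~\ref{thm:theta} and \eqref{eq:Phi}, $J_S(\sigma'|_S,0)$ is a polynomial where $\sigma'(S)>0$, and it is zero where $\sigma'(S)<0$. Since $\sigma'\ge0$ on $S_i$, the factors $J_{S_i}$ are polynomial by induction on $|V|$. Thus \eqref{eq:split} integrates a polynomial over the simplex $x(\partial S)\le\sigma(S)+t_0$, and then over the simplex $\sum t_i=t$. The result is a polynomial.
\end{proof}

\begin{lemma}
\label{lem:order}
For $L\ge0$, the component of degree $d$ of $\W_{g,n}(L,t)$ is $O(t^{d-g})$ as $t\to0$, uniformly for bounded $L$.
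\end{lemma}

\begin{proof}
We use induction on $\chi$. Let $v_1$ be the vertex carrying the first leg, and sum \eqref{eq:split} over $\Gamma$. Contracting the edges outside $\partial S$ produces a star graph $\Sigma$. It has a central vertex $0$ carrying the first leg, and outer vertices $1,\dots,p$. Every edge joins the centre to an outer vertex. A pair $(\Gamma,S)$ is the same as a star graph with a stable graph inserted at each vertex. Therefore
\begin{multline*}
\W_{g,n}(L,t)=\sum_\Sigma\frac1{|\Aut\Sigma|}\,\xi_{\Sigma*}\int e^{-(L_1t_0+t_0^2/2)\psi_1}\,\W_{g_0,n_0}(L^0,0)\\
\otimes\bigotimes_{i=1}^p\W_{g_i,n_i}(L^i,t_i)\prod_ex_e\,dx_e\;dt_1\cdots dt_p .
\end{multline*}
The vectors $L^i$ carry the original entries on the legs, except that $L_1$ is replaced by $L_1+t_0$. On an edge $e$ they carry $-x_e$ at the centre and $x_e$ at the outer vertex. The integrand is supported on $x_e\le|L|+t$.

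By Lemma~\ref{lem:average}, the component of degree $d_0$ of the central factor, including the exponential, is $O(t^{d_0-g_0})$ almost everywhere. Since $L^i\ge0$ for $i\geq1$, the component of degree $d_i$ of the $i$th outer factor is $O(t^{d_i-g_i})$ by induction. The integration over the $t_i$ contributes $O(t^p)$. If $\Sigma$ has $N$ edges, then $d=\sum d_i+N$ and $g=\sum g_i+N-p$. The total exponent is thus
\[
\sum_{i=0}^p(d_i-g_i)+p=d-g.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:support}
Let $\sigma\ge0$. Then $\hat K^j_\Gamma=0$ unless $\Gamma$ satisfies the last condition of Theorem~\ref{thm:main}. Moreover, if $\chi\ge2$ then
\begin{equation}
\label{eq:K1}
K^1_\Gamma=|\sigma|-\sum_{v:\,\chi_v=1}\max\bigl(\sigma_v-x(\partial\{v\}),0\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let the $b_v$ be independent random variables with densities $u^{\chi_v}b^{\chi_v-1}e^{-ub}/(\chi_v-1)!$. The Laplace transform of \eqref{eq:K} gives
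\begin{equation}
\label{eq:prob}
\sum_jK^j_\Gamma u^j=e^{u|\sigma|}\,\mathrm{Prob}(\sigma-b\text{ is admissible for }x).
\end{equation}
Let $U=\{v:b_v<|\sigma|\}$. The probability that $U$ equals a given set is $O(u^{\chi(U)})$ as $u\to0$, where $\chi(U)=\sum_{v\in U}\chi_v$. The cut condition for $S$ holds automatically unless $S\subset U$. So admissibility does not depend on $x_e$ if $e$ is a loop or does not meet $U$. In that case the alternating sum over $F\subset E$ vanishes. This proves the first assertion.

Modulo $u^2$, admissibility can fail only when $U=\{v\}$ with $\chi_v=1$. It then fails exactly when $b_v<\sigma_v-x(\partial\{v\})$, which gives \eqref{eq:K1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about graphs is Lemma~\ref{lem:support}. Put $i=\chi-1-j$. Since $\dim\Mbar_{g,n}=g-1+\chi$, dimensions less than $j$ are the same as degrees greater than $g+i$. For $y=z$, the class $R^j$ is the coefficient of $t^i/i!$ in $\W_{g,n}(L,t)$. By Lemma~\ref{lem:order} it vanishes in these degrees for $L\geq0$, and hence identically as a polynomial in $L$.

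We introduce $y$ by adding points, as is done numerically in \cite{MS,LX}. Treat the $y_k$ as formal variables. The coefficient of $t^i/i!$ in $\W_{g,n+m}$ also vanishes above degree $g+i$. In each new variable $a=L_{n+l}$, apply to it the functional
\[
\Lambda=\bigl(\partial_a-y(\partial_a)\bigr)\big|_{a=0}.
\]
Then apply $\frac1{m!}\pi_*(\psi_{n+1}\cdots\psi_{n+m}\,\cdot\,)$ and sum over $m\ge0$. The sum converges as a power series in the $y_k$, and it vanishes above degree $g+i$. We claim that it is $R^j$.

A new leg at $v$ has two effects on the term of $\Gamma$. First, it raises $\chi_v$ by one. By \eqref{eq:Phi}, this replaces $J_\Gamma(\sigma,t)$ by $\int_0^\infty J_\Gamma(\sigma-c\delta_v,t)\,dc$, where $\delta_v$ is the basis vector at $v$. The operator $\partial_v$ undoes this change. Second, the leg acts on the resulting polynomial by $e^{az+a^2\psi/2}$, where $z=\partial_v$ and $\psi$ is the class of the leg. By \eqref{eq:T},
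\[
\Lambda\,e^{az+a^2\psi/2}=z-e^{\psi\partial_z^2/2}y(z)=z\,T(z,\psi),\qquad T=1-\exp\Bigl(-\sum_{k\geq 0} s_k(z)\psi^k\Bigr).
\]
The factor $z$ cancels the first effect. Each new leg at $v$ therefore contributes just the decoration $T(\partial_v,\psi)$.

By \eqref{eq:cycles} and the exponential formula, summing over the number of these legs gives the exponential of
\[
\sum_{c\ge1}\frac{T^c}{c}=\sum_{k\geq 0} s_k(\partial_v)\psi^k,
\]
with $\psi^k$ replaced by $\kappa_k(v)$. This is $\T_v$, which proves the claim. Finally, $R^j$ is polynomial in the $y_k$, so they may be given arbitrary values.
\end{proof}

\section{The two ends of the range}
\label{sect:ends}

We begin with $j=1$. Define
\[
\Vol_{g,n}(L)=\int_{\Mbar_{g,n}}\exp\Bigl(\omega(L)+\sum_{i\ge1}s_i(0)\kappa_i\Bigr),
\]
with the value zero in unstable cases. Let $N=\{2,\dots,n\}$ and $\mathcal D=\partial_\sigma/y(\partial_\sigma)$. Consider the odd polynomials
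\begin{align*}
F_l(\sigma)&=\mathcal D\int_0^\sigma(\sigma-x)\,\Vol_{g,n-1}(x,L_{N\setminus l})\,x\,dx,\\
F(\sigma)&=\frac12\,\mathcal D\iint_{\substack{x,x'\geq0\\ x+x'\le\sigma}}(\sigma-x-x')\Bigl(\Vol_{g-1,n+1}(x,x',L_N)\\
&\hspace{5em}+\sum_{\substack{g_1+g_2=g\\ A\sqcup B=N}}\Vol_{g_1,|A|+1}(x,L_A)\Vol_{g_2,|B|+1}(x',L_B)\Bigr)\,xx'\,dx\,dx' .
\end{align*}
The integrals are evaluated for $\sigma\ge0$ and extended as polynomials.

\begin{proposition}
\label{prop:mirzakhani}
For $\chi\ge2$, the relation $R^1=0$ in dimension zero gives
\begin{equation}
\label{eq:mirz}
L_1\Vol_{g,n}(L)=F(L_1)+\frac12\sum_{l=2}^n\bigl(F_l(L_1+L_l)+F_l(L_1-L_l)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $\T_v$ is even in $\partial_v$, the graph without edges contributes $|L|\Vol_{g,n}(L)$. For any other graph, \eqref{eq:K1} gives
\[
\hat K^1_\Gamma=-\sum_v\max(\sigma_v-x(E),0),
\]
where $v$ runs over the vertices with $\chi_v=1$ and $\partial\{v\}=E$. The term of $v$ integrates to an odd polynomial in $\sigma_v$ alone. At the other vertices, $\T$ therefore acts as $\exp(\sum_{i\geq1} s_i(0)\kappa_i)$.

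If $v$ has no legs, the term vanishes, because an even operator is applied to an odd polynomial at $\sigma_v=0$. Otherwise $v$ is a pair of pants with one or two legs, and $\T_v=e^{s_0(\partial_v)}=\mathcal D$. The terms involving the first leg are $-F(L_1)$ and $-F_l(L_1+L_l)$. All other terms with an edge are even in $L_1$. Taking the part of the relation that is odd in $L_1$ gives \eqref{eq:mirz}.
\end{proof}

For the sine curve, $\mathcal D=\tau(\partial_\sigma)$. The numbers $\beta_l$ in \eqref{eq:tau} are those of \cite{Saf}, and the coefficient of $s^{k_0}L_1^{2k_1+1}\prod_{i\ge2}L_i^{2k_i}$ in \eqref{eq:mirz} is \cite[Proposition 4.3]{Saf}. For $y=z$ we obtain the Virasoro constraints of a point, in the integral form of \cite{BCSW}. General $y$ gives the recursion for higher $\kappa$ classes of \cite{Eyn,LX}.

The first case with $j>1$ occurs on $\Mbar_{0,5}$. Take $y=z$, and let $D_{il}$ be the divisor on which the points $i$ and $l$ lie on a three-pointed component. After division by $|L|^2/4$, the relation $R^2=0$ in dimension one reads
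\[
\sum_iL_i^2\psi_i=\sum_{i<l}\Bigl((L_i+L_l)^2-\tfrac23(L_i+L_l)|L|+\tfrac16|L|^2\Bigr)D_{il}.
\]

We turn to degree $g\ge1$, which lies just outside the range of Theorem~\ref{thm:main}. Let $\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$ forget the last point. From $\W_{g,n+1}((L,0),0)$, delete the term of the graph without edges and the terms of the $n$ divisors $D_{i,n+1}$. Let $B(L)$ be the component of degree $g$ of the pushforward of what remains. It is an explicit boundary class, polynomial in $L\ge0$.

For a polynomial $f(L)$, let $f_{\rm odd}$ be its part that is odd in every variable, and put
\[
\mathcal Sf=\sum_{i=1}^n\int_0^{L_i}x\,f|_{L_i=x}\,dx .
\]

\begin{proposition}
\label{prop:critical}
For $g\ge1$, the relation
\[
\mathcal S\Bigl(\frac{(|L|^\chi)_{\rm odd}}{\chi!}\cdot\frac{\omega(L)^g}{g!}\Bigr)=-B_{\rm odd}
\]
holds in $\mathrm{CH}^g(\Mbar_{g,n})$. It determines a boundary expression for every monomial of degree $g$ in the $\psi$ classes.
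\end{proposition}

\begin{proof}
By Lemma~\ref{lem:average}, $\pi_*\W_{g,n+1}((L,0),0)$ vanishes in degree $g$. By the string equation, the graph without edges contributes $\frac{|L|^\chi}{\chi!}\,\mathcal S\,e^{\omega(L)}$. By \eqref{eq:Phi}, the divisor $D_{i,n+1}$ contributes
\[
-\int_0^{|L|}\frac{(|L|-b)^{\chi-1}}{(\chi-1)!}\int_0^{L_i-b}x\,e^{\omega(L)}|_{L_i=x}\,dx\,db .
\]
Put $f=|L|^\chi\omega(L)^g/(\chi!\,g!)$. Adding these terms and changing the order of integration gives
\[
\sum_{i=1}^n\int_{L_i-|L|}^{L_i}x\,f|_{L_i=x}\,dx=-B(L).
\]
The integral from $L_i-|L|$ to $0$ does not depend on $L_i$, and $\mathcal S$ preserves parity in each variable. Taking odd parts proves the relation.

Identify $\prod L_i^{k_i}/k_i!!$ with $\prod z_i^{k_i}$. Then $\mathcal S$ becomes multiplication by $\sum z_i^2$. Moreover $(|L|^\chi)_{\rm odd}\ne0$, because it contains the monomial $L_1^{2g-1}L_2\cdots L_n$. Thus $\omega(L)^g$ is recovered from $B_{\rm odd}$ by two divisions of polynomials.
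\end{proof}

For $(g,n)=(1,1)$ the relation integrates to $\frac1{10}L^5\int\psi_1=\frac1{240}L^5$. It thus supplies the initial value $\int\psi_1=1/24$ for \eqref{eq:mirz}. Monomials of degree $g$ containing $\kappa$ classes are obtained from Proposition~\ref{prop:critical} on $\Mbar_{g,n+m}$ by the operation of Lemma~\ref{lem:forget}, which takes boundary classes to boundary classes.

Below degree $g$, the restrictions of $\alpha$ to the boundary no longer determine the integral. For $0\le d<g$ take
\[
\alpha=\lambda_g\lambda_{g-1}\,\psi_1^{g-1-d}\psi_2\cdots\psi_n .
\]
The class $\lambda_g\lambda_{g-1}$ vanishes on every boundary divisor other than the rational tails \cite{Fab}, and $\psi_2\cdots\psi_n$ vanishes on those for dimension reasons. By the dilaton equation, $\int\alpha\,\psi_1^d$ is a positive multiple of $\int_{\Mbar_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}$, which is nonzero \cite{Fab}. So the range $d\ge g$ is optimal.

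Finally, the bound $q<j$ in Theorem~\ref{thm:main} is sharp when $j=1$ and when $g=0$. To see this, take $y=z$ and $L=(L_1,0,\dots,0)$ with $L_1>0$. The argument of Lemma~\ref{lem:support} shows that a graph with an edge contributes only if the vertex of the first leg has $\chi_v\le j$. In both cases the moduli space of that vertex has dimension less than $j$. Only the leading term then survives multiplication by $\psi_1^j$, and so $\int\psi_1^jR^j\ne0$. We have not determined whether the bound is sharp for the remaining pairs $(g,j)$.

\begin{thebibliography}{99}

\bibitem{AHS} A. Alexandrov, F. Hern\'andez Iglesias and S. Shadrin, \emph{Buryak--Okounkov formula for the $n$-point function and a new proof of the Witten conjecture}, arXiv:1902.03160.

\bibitem{Alu} P. Aluffi, \emph{Segre classes as integrals over polytopes}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. \textbf{5} (1996).

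\bibitem{BCSW} J. Bennett, D. Cochran, B. Safnuk and K. Woskoff, \emph{Topological recursion for symplectic volumes of moduli spaces of curves}, arXiv:1010.1747.

\bibitem{CGJZ} E. Clader, S. Grushevsky, F. Janda and D. Zakharov, \emph{Powers of the theta divisor and relations in the tautological ring}, Int. Math. Res. Not. (2018), 7725--7754.

\bibitem{CJ} E. Clader and F. Janda, \emph{Pixton's double ramification cycle relations}, Geom. Topol. \textbf{22} (2018), 1069--1108.

\bibitem{CJWZ} E. Clader, F. Janda, X. Wang and D. Zakharov, \emph{Topological recursion relations from Pixton's formula}, arXiv:1704.02011.

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin and L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. \textbf{328} (2014).

\bibitem{Eyn} B. Eynard, \emph{Recursion between Mumford volumes of moduli spaces}, arXiv:0706.4403.

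\bibitem{Fab} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.

\bibitem{FP} C. Faber and R. Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. \textbf{7} (2005).

\bibitem{GV} T. Graber and R. Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. \textbf{130} (2005).

\bibitem{Ion} E.-N. Ionel, \emph{Topological recursive relations in $H^{2g}(\mathcal M_{g,n})$}, Invent. Math. \textbf{148} (2002).

\bibitem{JPPZ} F. Janda, R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES \textbf{125} (2017).

\bibitem{JW} F. Janda and X. Wang, \emph{Structures in topological recursion relations}, arXiv:2601.20673.

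\bibitem{KLLS} R. Kramer, F. Labib, D. Lewa\'nski and S. Shadrin, \emph{The tautological ring of $\mathcal M_{g,n}$ via Pandharipande--Pixton--Zvonkine $r$-spin relations}, Algebr. Geom. \textbf{5} (2018).

\bibitem{LX} K. Liu and H. Xu, \emph{Recursion formulae of higher Weil--Petersson volumes}, arXiv:0708.0565.

\bibitem{LP} X. Liu and R. Pandharipande, \emph{New topological recursion relations}, arXiv:0805.4829.

\bibitem{Mir} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007).

\bibitem{MS} M. Mulase and B. Safnuk, \emph{Mirzakhani's recursion relations, Virasoro constraints and the KdV hierarchy}, arXiv:math/0601194.

\bibitem{Saf} B. Safnuk, \emph{Integration on moduli spaces of stable curves through localization}, arXiv:0704.2530.

\bibitem{Sau} A. Sauvaget, \emph{A flat perspective on moduli spaces of hyperbolic surfaces}, arXiv:2405.10869.

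\bibitem{Spe} P. Spelier, \emph{Polynomiality of the double ramification cycle}, preprint, 2024.

\bibitem{Tel} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{Vir} \emph{An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants}, arXiv:2612.22837.

\bibitem{Cone} \emph{Weil--Petersson volumes for arbitrary cone angles}, arXiv:2612.48371.

\end{thebibliography}

\end{document}
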